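\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\GAM}{\operatorname{GAM}}

\title{The phase diagram of a preferential attachment and\\ generalized P\'olya urn model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the generalized attachment model of Collevecchio, Cotar and LiCalzi, each new member of a population either founds a group or joins an existing one, chosen with probability proportional to a function $f$ of its size. In the limit all groups are infinite, or exactly one is, or none is. We determine which phase occurs for every positive function $f$, whenever the probability of founding a group stays away from $0$ and $1$. The same two criteria classify all preferential attachment trees, and one of them is a necessary and sufficient condition for explosion of pure-birth Crump--Mode--Jagers processes.

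The series $\sum 1/f(n)$ decides the phase if $f$ is monotone or bounded below by a positive power of $n$. No lower bound of order $n^{o(1)}$ suffices. This disproves a conjecture of Collevecchio, Cotar and LiCalzi and answers a question of Galganov and Ilienko.
\end{abstract}

\section{Introduction}

\subsection{Setting and motivation}

A population is divided into groups and grows by one member at a time. The newcomer at time $n$ founds a group with probability $s_n$. Otherwise it joins an existing group, picked with probability proportional to $f(\text{size of the group})$. Collevecchio, Cotar and LiCalzi \cite{CCL} introduced this model as a common generalization of P\'olya urns with new bins and of preferential attachment. It has three possible phases: all groups become infinite, exactly one does, or all stay finite.

When the number of groups is fixed, Rubin's theorem \cite{Davis} says that the phase depends only on whether $\sum 1/f(n)$ converges. Theorem~1.1 of \cite{CCL} asserts the same dichotomy when $s_n\le p<1$. In the convergent case it needs a second hypothesis, which limits the oscillation of $f$ and is conjectured there to be superfluous.

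We show that both halves of the dichotomy can fail, and we find the conditions that replace them. Two mechanisms are responsible. If $\sum 1/f(n)<\infty$, a large group may be held up at a size where $f$ is small, for long enough to be overtaken by one of the many younger groups. This can happen to every leader in turn. If $\sum 1/f(n)=\infty$, no group can run away alone, but a succession of ever luckier groups may do so collectively. In both cases every group stays finite. Our main result, Theorem~\ref{main}, says exactly when each mechanism operates.

\subsection{The main model}

Fix $f:\N\to(0,\infty)$, where $\N=\{1,2,\dots\}$. At time $1$ there is one group, with one member. Let $A_j(n)$ be the size of the $j$th group at time $n$. At step $n$, which leads from time $n$ to time $n+1$, a new group of size one is created with probability $s_n$. The existing group $j$ gains a member with probability
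\[
(1-s_n)\frac{f(A_j(n))}{\sum_i f(A_i(n))},
\]
the sum being over existing groups. The number $s_n$ may depend on the history up to time $n$ and on auxiliary randomness independent of the draws. As in \cite{CCL}, we call this process $\GAM(f,\{s_n\})$. Group $j$ is \emph{infinite} if $A_j(n)\to\infty$.

In the \emph{preferential attachment tree}, each new vertex becomes the child of an old one, and a vertex with $k-1$ children is chosen with weight $f(k)$. This is the case where $s_n=0$ for odd $n$ and $s_n=1$ for even $n$, with groups playing the role of vertices. The tree is the discrete skeleton of the \emph{pure-birth Crump--Mode--Jagers (CMJ) process}, in which each individual waits an exponential time of rate $f(k)$ between its $(k-1)$th and $k$th child. That process \emph{explodes} if infinitely many births occur in finite time.

We now describe what was known. Power functions were studied for urns in \cite{CHJ} and for trees in \cite{OS}. For general $f$ with $\sum 1/f(n)<\infty$, Iyer and Lodewijks \cite{IL} gave one sufficient condition for the tree to have a vertex of infinite degree, and another for it to have none. Lodewijks \cite{Lod} weakened the first of these. Iyer \cite{IyHub} treated functions with $\max_{i\le n}f(i)/i\le\kappa f(n)/n$, for which $\sum 1/f(n)$ decides the phase of the tree (see also the discussion in \cite{GI}).

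In the divergent case, Galganov and Ilienko \cite{GI} gave a sufficient condition for non-explosion. They also constructed an explosive process with $\sum 1/f(n)=\infty$, and asked whether such an example can have monotone or regularly varying rates. They record in \cite{GI,GI2} that no explicit necessary and sufficient condition for explosion was known. For other CMJ processes there are the fixed-point characterization of \cite{Kom}, the min-summability criterion of \cite{ADGO}, and the conditions of \cite{IyExp,AKMS}.

\subsection{Results}

Let $X_1,X_2,\dots$ be independent, with $X_i$ exponential of rate $f(i)$. Put
\[
S_n=\sum_{i\le n}X_i,\qquad Y_n=\sum_{i>n}X_i,\qquad Z=Y_0,\qquad \mu_n=\E Y_n,\qquad F(t)=\Prob(Z\le t).
\]
Our first condition is
\begin{equation}\tag{M}
\sum_{n}\frac1{f(n)}<\infty\qquad\text{and}\qquad \sum_n F(Y_n)<\infty\quad\text{a.s.}
\end{equation}
By Kolmogorov's zero--one law, the second series either converges a.s.\ or diverges a.s.

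Call a pair $(n,\theta)\in\N^2$ a \emph{move}, and define its \emph{duration} and \emph{cost} by
\[
\tau(n,\theta)=\sum_{i\le n}\frac1{f(i)\vee\theta},\qquad c(n,\theta)=\sum_{i\le n}\log^+\frac{\theta}{f(i)} .
\]
Our second condition is that there is a sequence of moves $(n_k,\theta_k)_{k\ge1}$ with
\begin{equation}\tag{E}
\sum_{k}\tau(n_k,\theta_k)<\infty\qquad\text{and}\qquad
\sup_k\Big\{\sum_{j\le k}c(n_j,\theta_j)-\sum_{j<k}\log n_j\Big\}<\infty .
\end{equation}
To interpret it, note that $S_n$ is of order $\tau(n,\theta)$ with probability roughly $e^{-c(n,\theta)}$. So if $u\ge c(n,\theta)$, a population of $e^u$ individuals can produce about $ne^{u-c(n,\theta)}$ children in that time. Condition (E) asks that infinitely many such rounds fit into a finite time.

\begin{theorem}\label{main}
Let $f$ be any positive function. Consider a $\GAM(f,\{s_n\})$ with $s_n\le p<1$ for all $n$.
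\begin{enumerate}
\item[(i)] If \textup{(M)} holds, then a.s.\ exactly one group is infinite.
\item[(ii)] If \textup{(E)} fails, then a.s.\ every group is infinite.
\item[(iii)] If \textup{(M)} fails and \textup{(E)} holds, and $s_n\ge q>0$ for all $n$, then a.s.\ every group is finite.
\end{enumerate}
\end{theorem}

\begin{remark}\label{ME}
If $\sum 1/f(n)<\infty$, then (E) holds. Indeed, choose $\theta_k$ with $\tau(\infty,\theta_k)\le2^{-k}$, and then $n_k$ with $\log n_k\ge c(\infty,\theta_{k+1})$; the latter quantity is finite. Thus for $0<q\le s_n\le p<1$ the three cases are exclusive and exhaustive. Each condition is then necessary as well as sufficient, and the phase does not depend on $\{s_n\}$.
\end{remark}

\begin{theorem}\label{tree}
The pure-birth CMJ process with rates $f$ explodes a.s.\ if \textup{(E)} holds, and a.s.\ does not explode otherwise. In the limiting preferential attachment tree, a.s., exactly one vertex has infinite degree if \textup{(M)} holds, all vertices have infinite degree if \textup{(E)} fails, and all degrees are finite in the remaining case.
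\end{theorem}

The criterion for a single infinite group extends to vanishing $s_n$. The next result covers, in particular, every deterministic nonincreasing sequence with $s_1<1$.

\begin{theorem}\label{van}
Suppose that $\sum 1/f(n)<\infty$ and $ap_n\le s_n\le p_n$, where $a>0$ and $(p_n)$ is a deterministic nonincreasing sequence with $p_1<1$. If $\sum p_nF(Y_n)<\infty$ a.s., then a.s.\ exactly one group is infinite. Otherwise a.s.\ all groups are finite.
\end{theorem}

The following corollary identifies the range in which Rubin's dichotomy survives.

\begin{cor}\label{reg}
\begin{enumerate}
\item[(i)] Suppose that $f$ is monotone, or regularly varying, or satisfies $f(n)\ge an^\varepsilon$ for some $a,\varepsilon>0$. Then \textup{(M)} and \textup{(E)} are both equivalent to $\sum 1/f(n)<\infty$.
\item[(ii)] Let $g(n)=n^{o(1)}$. There are $f_1,f_2\ge g$, with $\sum 1/f_1(n)<\infty$ and $\sum 1/f_2(n)=\infty$, both of which satisfy \textup{(E)} but not \textup{(M)}.
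\end{enumerate}
\end{cor}

Part (i) answers the question of \cite{GI} in the negative. In part (ii), $f_1$ disproves the conjecture in \cite[Remark~1.2]{CCL}. The function $f_2$ shows that the ``if'' direction of \cite[Theorem~1.1(ii)]{CCL} needs an additional hypothesis: the argument there bounds each line of descent separately, which does not control the fastest one. For trees, this second phenomenon was discovered in \cite{GI}.

\begin{remark}\label{tests}
When $\sum 1/f(n)<\infty$, Lemma~\ref{lc}(c) gives
\[
\sum_n\E F(Y_n)<\infty\quad\Longrightarrow\quad\text{(M)}\quad\Longrightarrow\quad\sum_nF(\mu_n)<\infty .
\]
The sufficient conditions of \cite{CCL,IL,Lod} are Chernoff bounds that imply convergence of the series on the left; see \eqref{chern}. For trees, the necessity of the condition on the right follows from \cite{IL}. In Section~\ref{ex} we give functions for which (M) holds although the series on the left diverges.
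\end{remark}

\begin{remark}
Condition (M) is exact, but we have not reduced it to a single numerical series. We also leave open the boundary between ``all infinite'' and ``all finite'' when $s_n\to0$. Group-dependent reinforcement is not treated, nor is the case $\limsup s_n=1$, apart from trees.
\end{remark}

Section~\ref{sec2} sets up the continuous-time construction and proves Theorem~\ref{main}(i). Section~\ref{sec3} proves part (ii). Section~\ref{sec4} proves part (iii) and Theorems~\ref{tree} and~\ref{van}. Section~\ref{sec5} contains the proof of Corollary~\ref{reg} and an example. The Appendix collects the facts on log-concavity that we use.

\section{Proof of Theorem \ref{main}(i)}\label{sec2}

We use a variant of the exponential embedding of \cite{AK,Davis,CCL}. The idea of comparing the explosion time of an individual with those of its descendants comes from \cite{OS,CCL,IL}. Assume that $s_n\le p_n$, with $(p_n)$ deterministic and nonincreasing and $p_1<1$. For Theorem~\ref{main}, take $p_n=p$.

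Each individual $x$ carries its own \emph{clock}, an independent copy $(X^x_i)$ of $(X_i)$. It also carries independent uniform variables $U^x_{k,l}$, $k,l\ge1$. If $x$ is born at time $b_x$, it \emph{rings} at the times $b_x+S^x_k$, $k\ge1$. These accumulate at $\zeta_x=b_x+Z^x$, which is a.s.\ finite if $\sum1/f(n)<\infty$ and a.s.\ infinite otherwise.

The first group is an individual born at $T_1=0$. At step $n$ we read an unused uniform variable $U$.
\begin{itemize}
\item If $U\le s_n$, a new group is born at time $T_n$, and $T_{n+1}=T_n$.
\item Otherwise $T_{n+1}$ is the first ring of an existing group after $T_n$, and that group gains a member.
\end{itemize}
Between the $k$th ring of $x$ and the next ring of any group, the variables read are $U^x_{k,1},U^x_{k,2},\dots$. The group created on reading $U^x_{k,l}$ is the individual $(x,k,l)$, a child of $x$. Before the first ring we use a separate sequence of uniforms. By lack of memory, this produces $\GAM(f,\{s_n\})$. Almost surely infinitely many steps are rings. Put $T_\infty=\lim T_n$.

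By a \emph{branching process with litters} $(\beta_k)$ we mean one in which each individual, at its $k$th ring, bears a number of children distributed as $\beta_k$, independently of everything else. We write $\rho_k=\E\beta_k$. The construction is squeezed between two such processes.

A step $n$ that follows the $k$th ring of $x$ has $n>k$, so $s_n\le p_k$. Hence all groups belong to the \emph{upper process}, which has finitely many ancestors born at time $0$ and litters
\[
\beta^x_k=\min\{l:U^x_{k,l}>p_k\}-1,\qquad \rho_k=\frac{p_k}{1-p_k}\le\frac{p_k}{1-p_1}.
\]
If $s_n\ge q$, the \emph{lower process} starts from the first group and has litters $\mathbf 1\{U^x_{k,1}\le q\}$. Each of its individuals born before $T_\infty$ is a group.

Let $\mathcal H_n$ be generated by the auxiliary randomness, the history up to time $n$, and the entire clocks of the groups that exist at time $n$. Given $\mathcal H_n$, step $n$ creates a group with probability $s_n$, and that group has an independent clock.

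\begin{lemma}\label{emb}
The following hold a.s. If $T_\infty=\infty$, every group is infinite. If $T_\infty<\infty$, group $j$ is infinite if and only if $\zeta_j=T_\infty$, and this happens for at most one $j$. If $\sum1/f(n)<\infty$, then $T_\infty=\inf_j\zeta_j$, the infimum being over all groups.
\end{lemma}

\begin{proof}
The rings that add a member to a group are exactly its rings before $T_\infty$, and only finitely many steps occur before any $t<T_\infty$. So $T_\infty\le\zeta_j$, with equality if and only if $j$ is infinite. A finite $Z$ has a continuous law, so conditioning on $\mathcal H_n$ shows that the finite $\zeta_j$ are distinct.

Suppose that $\sum1/f(n)<\infty$. If there are finitely many groups, one of them is infinite. If there are infinitely many, then $\inf_jZ^j=0$, because the successive clocks are independent and $F>0$ on $(0,\infty)$. Since $\zeta_j\le T_\infty+Z^j$, the last claim follows in both cases.
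\end{proof}

For the rest of this section assume that
\begin{equation}\label{hyp}
\sum_n\frac1{f(n)}<\infty,\qquad \sup_n\rho_n<\infty,\qquad \sum_n\rho_nF(Y_n)<\infty\quad\text{a.s.}
\end{equation}
By Lemma~\ref{lc}(c), $\sum\rho_nF(\mu_n)<\infty$. Write $F_k(t)=\Prob(Y_k\le t)$ and $S_{k,n}=S_n-S_k$.

Consider the branching process whose root has already rung $k$ times at time $0$. The root's remaining rings are at the times $S_{k,n}$, $n>k$, and they accumulate at $Y_k$. Its descendants start afresh. Let $\zeta^*_k$ be the infimum of $\zeta_x$ over the root and these descendants, and put $G_k(t)=\Prob(\zeta_k^*<t)$ and $G=G_0$. The key estimate is that the whole tree is not much more likely to finish early than its root.

\begin{lemma}\label{GF}
There is $C\ge1$ such that $G_k(t)\le CF_k(t)$ for all $k\ge0$ and $t>0$.
\end{lemma}

\begin{proof}
Let $A$ be the event that $S_{k,n}+\mu_n\le t$ for some $n\ge k$. Conditionally on the first such index being $n$, we have $Y_n\le\mu_n$, and hence $Y_k\le t$, with probability at least $1/e$ by Lemma~\ref{lc}(a). So $\Prob(A)\le eF_k(t)$. Outside $A$ we have $t-S_{k,n}<\mu_n$ for all $n\ge k$, and letting $n\to\infty$ gives $Y_k\ge t$.

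Define $G_k^{(r)}$ like $G_k$, using only generations $0,\dots,r$. Then $G^{(0)}=F$ and $G_k^{(r)}\uparrow G_k$. A union bound over the children of the root gives
\begin{equation}\label{rec}
G_k^{(r+1)}(t)\le eF_k(t)+\sum_{n>k}\rho_n\,\E\big[G^{(r)}(t-S_{k,n});\ t-S_{k,n}<\mu_n\big].
\end{equation}
By Lemma~\ref{lc}(b),
\begin{equation}\label{key}
\E\big[F(t-S_{k,n});\ t-S_{k,n}<\mu_n\big]\le eF(\mu_n)\,\E F_n(t-S_{k,n})=eF(\mu_n)F_k(t).
\end{equation}
For $k=0$, the left side is also at most $\Prob(S_n\le t)F(t)$. By dominated convergence there is $t_0>0$ with
\[
\sum_{n\ge1}\rho_n\min\{\Prob(S_n\le t_0),\,eF(\mu_n)\}\le\tfrac12 .
\]
Induction on $r$ in \eqref{rec} now gives $G^{(r)}\le2eF$ on $(0,t_0]$. Hence $G\le C_0F$ everywhere, with $C_0=\max\{2e,1/F(t_0)\}$. Inserting this bound and \eqref{key} into \eqref{rec} proves the lemma with $C=e+eC_0\sum\rho_nF(\mu_n)$.
\end{proof}

\begin{lemma}\label{win}
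There is $\gamma>0$ such that $\Prob(\zeta_k^*=Y_k<t)\ge\gamma F_k(t)$ for all $k\ge0$ and $t>0$.
\end{lemma}

\begin{proof}
Let $\phi_n(z)=\E z^{\beta_n}$. Given the clock of the root, the probability that $\zeta_k^*=Y_k$ is
\[
\prod_{n>k}\phi_n(1-G(Y_n))\ \ge\ H:=\prod_{n\ge1}\phi_n(1-G(Y_n)).
\]
Both $H$ and $\mathbf 1\{Y_k<t\}$ are nonincreasing functions of the independent variables $X_i$. By Harris' inequality \cite{Har}, the claim holds with $\gamma=\E H$.

The event $\{CF(Z)\le1/2\}$ has positive probability. On it, $G(Y_n)\le CF(Y_n)\le1/2$ for every $n$. Jensen's inequality gives $\phi_n(z)\ge z^{\rho_n}$, so on this event $H\ge\exp(-2C\sum\rho_nF(Y_n))$. This is a.s.\ positive by \eqref{hyp}, so $\gamma>0$.
\end{proof}

\begin{prop}\label{mono}
If the upper process satisfies \eqref{hyp}, then a.s.\ exactly one group is infinite.
\end{prop}

\begin{proof}
Stop the construction when it is about to wait for its $m$th ring. Let $\mathcal F_m$ be generated by the auxiliary randomness and by what has been observed so far. Suppose that the existing groups have rung $k_1,\dots,k_N$ times. Given $\mathcal F_m$, their futures in the upper process are independent copies of the processes above, with $k=k_1,\dots,k_N$. Every group created later belongs to one of these copies.

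Choose $t$ with $\sum_iF_{k_i}(t)=1/(2C)$. Let $W_i$ be the event that $\zeta^*_{k_i}=Y_{k_i}<t$ in the $i$th copy and $\zeta^*_{k_j}\ge t$ in every other copy $j$. These events are disjoint. By Lemmas~\ref{GF} and~\ref{win},
\[
\sum_i\Prob(W_i\mid\mathcal F_m)\ge\sum_i\gamma F_{k_i}(t)\Big(1-C\sum_jF_{k_j}(t)\Big)=\frac{\gamma}{4C}.
\]
On $W_i$, group $i$ attains $\inf_j\zeta_j$, so by Lemma~\ref{emb} it is the only infinite group. Thus the event that exactly one group is infinite has conditional probability at least $\gamma/(4C)$ given $\mathcal F_m$, for every $m$. By L\'evy's zero--one law it has probability one.
\end{proof}

When $p_n=p$, condition (M) implies \eqref{hyp}. This proves Theorem~\ref{main}(i).

\section{Proof of Theorem \ref{main}(ii)}\label{sec3}

A \emph{schedule from level} $u\ge0$ is a finite or infinite sequence of moves $(n_k,\theta_k)$ such that, with $c_k=c(n_k,\theta_k)$,
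\[
u_1=u,\qquad u_{k+1}=u_k-c_k+\log n_k,\qquad\text{and}\qquad c_k\le u_k\ \text{ for every }k.
\]
Its duration is the sum of the durations $\tau_k=\tau(n_k,\theta_k)$. Condition (E) says exactly that, from some level, there is an infinite schedule of finite duration.

In this section we assume that (E) fails. In particular $\sum1/f(n)=\infty$, by Remark~\ref{ME}.

The finite schedules from $u$ with duration at most $t$ form a tree under extension. Each has finitely many extensions by one move: the inequality $c(n,\theta)\ge\log(\theta/f(1))$ bounds $\theta$, and then $\tau(n,\theta)\le t$ bounds $n$. The tree has no infinite branch, so it is finite by K\H{o}nig's lemma.

Let $\Lambda_u(t)$ be the highest final level of these schedules, the empty one included, and let $\lambda_u(t)=\Lambda_u(t)-u$. The function $\lambda_u$ is finite and nondecreasing, and it vanishes near $0$. Schedules can be concatenated, and a schedule from $u$ is also a schedule from any higher level. Therefore
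\begin{equation}\label{super}
\Lambda_u(t+t')\ge\Lambda_{\Lambda_u(t)}(t'),\qquad \lambda_u(2t)\ge2\lambda_u(t).
\end{equation}

We will show that, up to a constant change of time scale, the branching process cannot outgrow the best schedule. Fix a power of two $h_*\le\min\{1,1/f(1)\}$. For $K>e$ put $\delta=\sum_{j\ge1}(e/K)^j$.

\begin{lemma}\label{one}
For every $v\ge0$ there is an event $B_v$, determined by $(X_i)$, such that
\[
\Prob(B_v)\le4\delta e^{-v},\qquad
\E\Big[\mathbf 1_{B_v^c}\sum_{n\ge1:\,S_n\le h_*/K}e^{-\lambda_v(8KS_n)}\Big]\le6\delta .
\]
\end{lemma}

\begin{proof}
Write $\lambda=\lambda_v$, and let
\[
\varphi_n(\theta)=\theta\,\tau(n,\theta)=\sum_{i\le n}\min\{1,\theta/f(i)\}.
\]

\emph{Classes.} Fix a power of two $h\le h_*$. We have $\varphi_n(1/h)\ge1$ and $\varphi_n\le n$. So for each $n$ there is a largest integer $j\ge1$ with $\varphi_n(j/h)\ge j$. Let $I_{h,j}$ be the set of those $n$ for which this integer is $j$. For $n\in I_{h,j}$ and $\theta=j/h\in\N$, monotonicity of $\varphi_n$ gives
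\begin{equation}\label{class}
j\le\varphi_n(\theta)<j+1,\qquad\text{and hence}\qquad\tau(n,\theta)<2h .
\end{equation}
Each class is finite, since $\sum1/f(i)=\infty$. An index $i$ with $f(i)\le\theta$ contributes exactly $1$ to $\varphi_n(\theta)$. So if $n<n'$ are in the same class, there is no such index in $(n,n']$. Thus $c(n,j/h)$ takes a constant value $c_{h,j}$ on each nonempty class.

For $x>0$ we have $\log(1+Kx)\ge\log^+x+\min\{1,x\}\log K$; for $x\le1$ this follows from concavity. Hence for $n\in I_{h,j}$, Chernoff's bound with parameter $K\theta$ gives
\begin{equation}\label{up}
\Prob(S_n\le h/K)\le e^{j}\prod_{i\le n}\Big(1+\frac{K\theta}{f(i)}\Big)^{-1}\le e^{-c_{h,j}}(e/K)^j .
\end{equation}

\emph{One scale.} Call a nonempty class \emph{affordable} if $c_{h,j}\le\Lambda_v(h)$. Let $B(h)$ be the event that $S_n\le h/K$ for some $n$ in an unaffordable class. Applying \eqref{up} to the smallest element of each such class, we get
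\begin{equation}\label{bad}
\Prob(B(h))\le\delta e^{-v-\lambda(h)} .
\end{equation}
Now let $I_{h,j}$ be affordable, with largest element $n^+$. We may append the move $(n^+,j/h)$ to a schedule that attains $\Lambda_v(h)$. By \eqref{class} the total duration is at most $4h$, so $\log n^+-c_{h,j}\le\lambda(4h)-\lambda(h)$. The class has at most $n^+$ elements, so \eqref{up} gives
\begin{equation}\label{good}
\E\,\#\{n\text{ in an affordable class}:S_n\le h/K\}\le\delta e^{\lambda(4h)-\lambda(h)} .
\end{equation}

\emph{All scales.} Let $h_0\le h_*$ be the largest power of two with $\lambda(4h_0)\le1$. Consider the scales $h_r=2^rh_0\le h_*$, $r\ge0$. If $h_r$ is one of them and $r\ge3$, then $\lambda(8h_0)>1$, so $\lambda(h_r)>2^{r-3}$ by \eqref{super}. Consequently
\[
\sum_{r\ge1}e^{-\lambda(h_r)}\le2+\sum_{i\ge0}e^{-2^i}<3 .
\]
Put $B_v=\bigcup_rB(h_r)$. The first claim follows from \eqref{bad}.

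Assign each $n$ with $S_n\le h_*/K$ to the least $r$ such that $S_n\le h_r/K$. Outside $B_v$, it lies in an affordable class at that scale. By \eqref{good}, the indices assigned to $r=0$ contribute at most $e\delta$ to the expectation. Those assigned to $r\ge1$ satisfy $8KS_n>4h_r$, so they contribute at most $\delta e^{-\lambda(h_r)}$. The total is at most $(e+3)\delta\le6\delta$.
\end{proof}

\begin{prop}\label{nonexp}
If \textup{(E)} fails and $\rho=\sup_k\rho_k<\infty$, then a.s.\ the branching process has finitely many individuals and finitely many rings in every bounded time interval.
\end{prop}

\begin{proof}
It suffices to consider one ancestor. Choose $K$ so large that $4\delta\le1$ and $6\delta\rho\le1/2$, and put $t_*=h_*/K$. Fix $u>0$. Give the individual $x$ the level $v(x)=\Lambda_u(8Kb_x)$ and the weight $e^{-v(x)}$. By \eqref{super}, a child born at the $n$th ring of $x$ has level at least $v(x)+\lambda_{v(x)}(8KS^x_n)$.

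Call $x$ \emph{bad} if its clock lies in $B_{v(x)}$. Let $\mathcal R$ be the set of individuals born by time $t_*$ that have no bad strict ancestor. The clock and litters of $x$ are independent of $b_x$ and of the event $\{x\in\mathcal R\}$. By Lemma~\ref{one}, the expected weight of each generation of $\mathcal R$ is at most half that of the preceding one. Thus
\[
\E\sum_{x\in\mathcal R}e^{-v(x)}\le2e^{-u}.
\]
All these weights are at least $e^{-\Lambda_u(8Kt_*)}>0$, so $\mathcal R$ is a.s.\ finite. By the first bound in Lemma~\ref{one}, the probability that $\mathcal R$ has a bad member is at most $2e^{-u}$. If it has none, it contains every individual born by time $t_*$. Since $t_*$ does not depend on $u$, we may let $u\to\infty$. We conclude that a.s.\ finitely many individuals are born by time $t_*$.

It follows that a.s.\ every individual has finitely many descendants within time $t_*$ of its birth. Every individual also rings finitely often in bounded time, because $\sum1/f(n)=\infty$. Suppose that finitely many individuals are born by time $t$. They have finitely many children in $(t,t+t_*]$, and each of these has finitely many descendants by time $t+t_*$. Induction completes the proof.
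\end{proof}

Applied to the upper process, Proposition~\ref{nonexp} gives $T_\infty=\infty$ a.s. Theorem~\ref{main}(ii) then follows from Lemma~\ref{emb}.

\section{Proofs of Theorem \ref{main}(iii) and Theorems \ref{tree} and \ref{van}}\label{sec4}

We first turn a schedule into an explosion. Constructions that proceed in stages of summable length also appear in \cite{ADGO,IyExp,AKMS,GI}.

\begin{lemma}\label{norm}
If \textup{(E)} holds, there is an infinite schedule of finite duration in which $\log n_k>c_k$ for all $k$, $\theta_k\to\infty$ and $n_k\to\infty$.
\end{lemma}

\begin{proof}
Take any infinite schedule of finite duration. Since $\tau_k\ge1/(f(1)\vee\theta_k)$, we have $\theta_k\to\infty$, and so $u_k\ge c_k\to\infty$. Hence infinitely many moves satisfy $\log n_k>c_k$. Deleting the other moves does not lower any level, and in the remaining schedule $n_k>e^{c_k}\to\infty$.
\end{proof}

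\begin{prop}\label{expl}
If \textup{(E)} holds, the branching process with Bernoulli$(q)$ litters, $0<q\le1$, explodes a.s.
\end{prop}

\begin{proof}
For a move $(n,\theta)$, let $J=\{i\le n:f(i)\le\theta/5\}$. For $i\in J$,
\[
\Prob(X_i\le5/\theta)\ge(1-e^{-1})\,\frac{5f(i)}{\theta}\ge \frac{ef(i)}{\theta} .
\]
For the other $i\le n$ we have $\E X_i\le5/(f(i)\vee\theta)$, and we apply Markov's inequality to the sum of these variables. This gives
\[
\Prob\big(S_n\le10\,\tau(n,\theta)\big)\ge\tfrac12\,e^{|J|-c(n,\theta)} .
\]
Along the schedule of Lemma~\ref{norm}, $|J|\to\infty$. After discarding finitely many initial moves and adjusting $u_1$, we may assume that
\[
P_k:=\Prob(S_{n_k}\le10\tau_k)\ge(2/q)\,e^{-c_k}\qquad\text{for all }k .
\]

Let the root form stage $1$. If $x$ is in stage $k$ and $S^x_{n_k}\le10\tau_k$, put the children from its first $n_k$ rings in stage $k+1$. The stage sizes $N_k$ form a Galton--Watson process in a varying environment. At stage $k$ its offspring law has mean $qn_kP_k$ and second moment at most $n_k^2P_k$. Therefore $\E N_k\ge2^{k-1}e^{u_k-u_1}$. Using $u_k\ge c_k$, we obtain
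\[
\frac{\E N_{k+1}^2}{(\E N_{k+1})^2}-\frac{\E N_k^2}{(\E N_k)^2}\le\frac1{q^2P_k\,\E N_k}\le\frac{e^{u_1}}{q\,2^{k}} .
\]
So $\Prob(N_k>0)\ge(\E N_k)^2/\E N_k^2$ is bounded away from zero, and with positive probability no stage is empty. All members of all stages are born by time $10\sum\tau_k$. Thus the process explodes with positive probability. The root has infinitely many children, whose subtrees are independent, so it explodes a.s.
\end{proof}

The next result shows that every leader is overtaken when the series in (M) diverges.

\begin{prop}\label{nolead}
Suppose that $\sum1/f(n)<\infty$ and $s_n\ge q_n$, where $(q_n)$ is deterministic and $\sum q_nF(Y_n)=\infty$ a.s. Then a.s.\ every group is finite.
\end{prop}

\begin{proof}
Fix $i$ and work on the event that the $i$th group is created. At any later time $n$ it has rung fewer than $n$ times, so $\zeta_i-T_n>Y^i_n$. Given $\mathcal H_n$, the probability that step $n$ creates a group $j$ with $Z^j<Y^i_n$ is $s_nF(Y^i_n)$. These probabilities have infinite sum a.s. By L\'evy's extension of the Borel--Cantelli lemma, such a group is a.s.\ created. It satisfies $T_\infty\le\zeta_j<\zeta_i$, so group $i$ is finite by Lemma~\ref{emb}.
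\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
If $\sum1/f(n)<\infty$, apply Proposition~\ref{nolead} with $q_n=q$. Otherwise $\zeta_j=\infty$ for every $j$. The lower process explodes by Proposition~\ref{expl}, which forces $T_\infty<\infty$. By Lemma~\ref{emb}, all groups are finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
For the tree, every ring is followed by exactly one birth. So the process with $\beta_k\equiv1$, which is the pure-birth CMJ process, serves as both the upper and the lower process. The bound on $s_n$ was used only to obtain the upper process and infinitely many rings, so all the results above apply.

Propositions~\ref{nonexp} and~\ref{expl} give the explosion criterion. The rest follows as for Theorem~\ref{main}. In Proposition~\ref{nolead} we take $q_n=\mathbf 1\{n\text{ even}\}$, noting that $F(Y_n)$ is decreasing in $n$.
\end{proof}

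\begin{proof}[Proof of Theorem \ref{van}]
If the series converges a.s., then \eqref{hyp} holds because $\rho_n\le p_n/(1-p_1)$, and Proposition~\ref{mono} applies. Otherwise it diverges a.s., by Kolmogorov's zero--one law, and Proposition~\ref{nolead} applies with $q_n=ap_n$.
\end{proof}

\section{Proof of Corollary \ref{reg}}\label{sec5}

\begin{lemma}\label{thin}
If \textup{(E)} holds, there is $D\subset\N$ with $|D\cap[1,x]|\le x^{o(1)}$ and $\sum_{i\notin D}1/f(i)<\infty$.
\end{lemma}

\begin{proof}
Take the schedule of Lemma~\ref{norm}. Fix $m$ and put $f^*=\max_{i\le m}f(i)$. Once $n_k\ge m$, we have $\log n_k>c_k\ge m\log(\theta_k/f^*)$, and hence $\tau_k\ge1/(f^*n_k^{1/m})$. Since $\sum\tau_k<\infty$, the number of $k$ with $n_k<x$ is $O(x^{1/m})$. As $m$ is arbitrary, the index $k(x)=\min\{k:n_k\ge x\}$ is at most $x^{o(1)}$.

Let $D=\{i:ef(i)<\theta_{k(i)}\}$. Each $i\in D$ contributes more than $1$ to $c_{k(i)}$. Therefore
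\[
|D\cap[1,x]|\le\sum_{j\le k(x)}c_j\le u_1+\sum_{j<k(x)}\log n_j\le u_1+k(x)\log x .
\]
For $i\notin D$ we have $1/f(i)\le e/(f(i)\vee\theta_{k(i)})$, so $\sum_{i\notin D}1/f(i)\le e\sum_k\tau_k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}(i)]
By Remark~\ref{ME}, it suffices to show that (E) implies $\sum1/f(n)<\infty$ and that the latter implies (M).

Assume (E), and take $D$ from Lemma~\ref{thin}. If $f(n)\ge an^\varepsilon$, summing over dyadic blocks gives $\sum_{i\in D}1/f(i)<\infty$, as required. For the other cases, note that for large $l$ at least half of the integers in $(2^{l-1},2^l]$ lie outside $D$. If $f$ is nondecreasing, this gives $\sum_l2^l/f(2^l)<\infty$, and Cauchy's condensation test applies. The same observation rules out $f(n)=O(n)$. This covers the remaining cases, since a nonincreasing function is $O(n)$, and a regularly varying one is either $O(n)$ or bounded below by a positive power.

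Now assume $\sum1/f(n)<\infty$. In each of the three cases $f(n)\ge an^\varepsilon$ for some $a,\varepsilon>0$; in the monotone case, $f(n)\ge n/\mu_0$. Hence
\[
\sigma_n^2:=\sum_{i>n}f(i)^{-2}\le\frac{\mu_0}{an^\varepsilon}.
\]
We use the Chernoff bound of \cite{CCL}, with $\theta=1/(\sqrt2\,\sigma_n)$:
\begin{equation}\label{chern}
\E F(Y_n)\le\E e^{-\theta Z}\,\E e^{\theta Y_n}
=\prod_{i\le n}\Big(1+\frac\theta{f(i)}\Big)^{-1}\prod_{i>n}\Big(1-\frac{\theta^2}{f(i)^2}\Big)^{-1}
\le2\prod_{i\le n}\Big(1+\frac{1}{\sqrt2\,\sigma_nf(i)}\Big)^{-1}.
\end{equation}
Summability of the right side is the second hypothesis of \cite[Theorem~1.1(i)]{CCL}. Keeping only the first $m$ factors shows that the right side is $O(\sigma_n^m)$ for every $m$. So it is summable, and (M) holds.
\end{proof}

\begin{proof}[Proof of Corollary \ref{reg}(ii)]
As in \cite{GI}, we alternate long stretches of very large values with short stretches of small ones. Increasing $g$, we may assume that it is integer valued, nondecreasing and unbounded.

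Set $m_1=1$ and $f(1)=g(1)$. Given $m_j$, choose a large $n_j>m_j$ and put $a_j=g(2n_j)$. Let $m_{j+1}=n_j+1$ when constructing $f_1$, and $m_{j+1}=n_j+a_j$ when constructing $f_2$. Define
\[
f(i)=2^in_j\quad(m_j<i\le n_j),\qquad f(i)=a_j\quad(n_j<i\le m_{j+1}).
\]
We take $n_j$ large enough that $n_j\ge16a_j$ and $a_j\ge16a_{j-1}$. Then $f\ge g\ge1$, and the sum of $1/f$ over $(m_j,n_j]$ is at most $1/n_j$. One further requirement on $n_j$ is imposed in each case below. It can be met because $a_j=n_j^{o(1)}$ when $m_j$ is fixed.

\emph{The function $f_1$.} Here $\sum1/f(n)<\infty$, so (E) holds. The variables $X_i$ with $i>m_j$ and $i\ne n_j+1$ have total mean at most $1/(4a_j)$. So their sum is at most $1/(2a_j)$ with probability at least $1/2$. Requiring each of the other $m_j+1$ variables to be at most $1/(2(m_j+1)a_j)$, we get
\[
F(1/a_j)\ge\tfrac12\big(4(m_j+1)a_j\big)^{-(m_j+1)} .
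\]
Choose $n_j$ so that the right side is at least $j/n_j$. Since $\mu_n\ge1/a_j$ for $n\le n_j$, we have $\sum_nF(\mu_n)\ge j$ for every $j$. By Lemma~\ref{lc}(c), (M) fails.

\emph{The function $f_2$.} Each block $(n_j,m_{j+1}]$ contributes $1$ to $\sum1/f(n)$, so this series diverges and (M) fails. Put $\theta_j=\lfloor n_j^{1/(2m_j)}\rfloor$ and $R_j=m_j+a_j$. Then
\[
c(n_j,\theta_j)\le m_j\log\theta_j\le\tfrac12\log n_j,\qquad
c(n_{j+1},\theta_j)\le R_j\log\theta_j\le\tfrac12R_j\log n_j ,
\]
and both moves have duration at most $(R_j+2)/\theta_j$. Starting from a level at least $\log n_j$, make the move $(n_j,\theta_j)$ exactly $R_j$ times. This gains at least $\frac12R_j\log n_j$, which pays for the move $(n_{j+1},\theta_j)$. After that move the level is at least $\log n_{j+1}$. These moves take time at most $(R_j+2)^2/\theta_j$, and we choose $n_j$ to make this at most $2^{-j}$. Concatenating over $j$ proves (E).
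\end{proof}

\subsection{An example with an explicit threshold}\label{ex}

Fix an integer $b\ge2$. Let $f(b^j)=j^2$ for $j\ge1$, and $f(n)=n^2$ for all other $n$. Then $\sum1/f(n)<\infty$. We show that (M) holds if and only if $b<e^{\pi^2}$, that is, $b\le19333$.

Euler's product for $\sinh$ gives
\[
-\log\E e^{-\theta Z}=2\log\frac{\sinh\pi\sqrt\theta}{\pi\sqrt\theta}-\sum_{j\ge1}\log(1+\theta b^{-2j})\sim2\pi\sqrt\theta\qquad(\theta\to\infty).
\]
De Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{BGT} states that $-\log\E e^{-\theta Z}\sim A\sqrt\theta$ if and only if $-\log F(t)\sim A^2/(4t)$ as $t\downarrow0$. So $-\log F(t)\sim\pi^2/t$.

The variable $Y_{b^j}$ has mean asymptotic to $1/j$ and fourth central moment $O(j^{-6})$. By the Borel--Cantelli lemma and monotonicity in $n$, we have $Y_n\sim\log b/\log n$ a.s. Therefore
\[
F(Y_n)=n^{-\pi^2/\log b+o(1)}\qquad\text{a.s.},
\]
which proves the claim.

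On the other hand, for $n<b^j$,
\[
\E F(Y_n)\ge\Prob(X_{b^j}>\pi/j)\,F(\pi/j)=e^{-2\pi j+o(j)} .
\]
So $\sum\E F(Y_n)=\infty$ when $b>e^{2\pi}$. For $536\le b\le19333$ there is thus a.s.\ a unique infinite group, although the sufficient conditions of \cite{CCL,IL,Lod} all fail.

\appendix
\section{Appendix}

We use the classical fact that convolutions of log-concave densities are log-concave, as are their distribution and survival functions \cite{Pre}. Part (a) below is the one-dimensional case of Gr\"unbaum's inequality.

\begin{lemma}\label{lc}
Suppose that $\sum1/f(n)<\infty$, and let $F_n(t)=\Prob(Y_n\le t)$.
\begin{enumerate}
\item[(a)] $\Prob(Y_n\le\mu_n)\ge1/e$ and $\Prob(Y_n\ge\mu_n)\ge1/e$.
\item[(b)] $F(z)\le eF(\mu_n)F_n(z)$ for all $z\le\mu_n$.
\item[(c)] If $a_n\ge0$ and $\sum a_nF(Y_n)<\infty$ a.s., then $\sum a_nF(\mu_n)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
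The function $F_n$ is continuous. It is positive on $(0,\infty)$, because $F_n(t)\ge\Prob(S_{n,m}\le t/2)F_m(t/2)>0$ for large $m$. Both $F_n$ and $1-F_n$ are log-concave, being pointwise limits of the corresponding functions for finite sums of exponentials.

(a) The variable $F_n(Y_n)$ is uniform on $(0,1)$. Jensen's inequality gives $\log F_n(\mu_n)\ge\E\log F_n(Y_n)=-1$. The same argument applies to $1-F_n$.

(b) By log-concavity, $F_n(z-s)/F_n(z)$ is nondecreasing in $z>0$ for each $s\ge0$. Hence so is $F(z)/F_n(z)=\E F_n(z-S_n)/F_n(z)$. Compare its values at $z$ and $\mu_n$, and use (a). For $z\le0$ both sides vanish.

(c) Choose $L$ such that $A=\{\sum a_nF(Y_n)\le L\}$ has probability at least $1-1/(2e)$. By (a),
\[
L\ge\sum_na_nF(\mu_n)\,\Prob\big(A\cap\{Y_n\ge\mu_n\}\big)\ge\frac1{2e}\sum_na_nF(\mu_n).\qedhere
\]
\end{proof}

\end{document}
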